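# Deterministic Semi-Oblivious Routing with a Constant Number of Paths

Claude

*Autonomous unpublished manuscript*

## Abstract

A semi-oblivious routing fixes a few paths for every pair of vertices before the demand is known, and chooses among them afterwards. Zuzic, Haeupler and Roeyskoe [PODC 2023] showed by random sampling that, for every fixed $\varepsilon>0$, a constant number of paths per pair gives competitive ratio $n^\varepsilon$.

We construct such paths deterministically, in polynomial time, in every undirected graph. The number of paths per pair is $2^{O(\log^5(1/\varepsilon))}$, independently of the graph. On $\{0,1\}$-demands the guarantee holds for congestion and path length simultaneously. A variant with $\mathrm{cut}(s,t)$ additional paths for the pair $(s,t)$ is competitive for congestion on arbitrary demands.

## 1 Introduction

In a large network, installing a new route is slow, while moving traffic between installed routes is fast. One would therefore like to install very few routes and still serve every traffic pattern well. Two models describe routes that are chosen before the traffic is known.

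**Oblivious routing** (see, e.g., [VB81, KKT91, Räc02, Räc08]). Each pair of vertices splits its traffic over paths in fixed proportions. The *competitive ratio* is the worst ratio, over all demands, between the resulting congestion and the optimal one. Räcke [Räc08] achieved ratio $O(\log n)$, but this requires many paths. With $\alpha$ paths per pair, the ratio on the hypercube is at least $\sqrt n/(\alpha\,\mathrm{polylog}\,n)$ [KKT91, ZHR23].

**Semi-oblivious routing** (see, e.g., [HKL07, K+18, ZHR23]). Only the paths are fixed, and the split may depend on the demand. The collection of paths is a *path system*. It is *$\alpha$-sparse* if each pair has at most $\alpha$ paths. Traffic engineering systems use small constant values of $\alpha$ [K+18].

The following theorem shows that constant sparsity is much more powerful in the second model.

**Theorem 1** (Theorem 2.5 and Lemma 2.9 in [ZHR23]). *Fix $\varepsilon>0$. Every $n$-vertex graph with polynomially many edges has an $O(1/\varepsilon)$-sparse path system that is $n^{\varepsilon}$-competitive for the congestion of integral routings of $\{0,1\}$-demands. With sparsity $O(1/\varepsilon^2)$, the same holds for congestion plus maximum path length.*

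The proof samples the paths and takes a union bound over exponentially many demands. It gives no efficient test of a sample, and the method of conditional expectations would have exponentially many events to track. This leaves the question of whether such path systems can be found deterministically in polynomial time. We know of no earlier deterministic construction with constant sparsity and ratio $n^\varepsilon$, even for the hypercube.

### 1.1 Derandomizing the Constant-Sparsity Path Systems of Zuzic, Haeupler and Roeyskoe

We answer the question affirmatively. In both theorems below, $0<\varepsilon\le 1/2$ is fixed, $G$ is a connected undirected multigraph with $m$ edges, and
$$\alpha=2^{O(\log^5(1/\varepsilon))}.$$
The *dilation* of a routing is the largest number of edges on one of its paths.

**Theorem 2.** *A deterministic polynomial-time algorithm computes an $\alpha$-sparse path system for $G$ with the following property. If a $\{0,1\}$-demand has a fractional routing in $G$ with congestion $c$ and dilation $\Delta$, then it has an integral routing on the path system with congestion $O(m^\varepsilon)\lceil c\rceil$ and dilation $O(m^\varepsilon)\Delta$.*

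For arbitrary demands, the number of $s$-$t$ paths must grow with the size $\mathrm{cut}(s,t)$ of a minimum $s$-$t$ cut [ZHR23].

**Theorem 3.** *A deterministic polynomial-time algorithm computes a path system with at most $\alpha+\mathrm{cut}(s,t)$ paths for each pair $(s,t)$, on which every demand can be routed fractionally with $O(m^\varepsilon)$ times its optimal congestion.*

When $m$ is polynomial in $n$, rescaling $\varepsilon$ gives ratio $O(n^\varepsilon)$. A polynomial ratio is unavoidable at constant sparsity [ZHR23, Lemma 2.6].

Our result falls short of sampling in two respects. The constant $\alpha$ is quasi-polynomial in $1/\varepsilon$, whereas the optimal value for congestion is $\Theta(1/\varepsilon)$. We also do not treat the other regime of [ZHR23], with logarithmic sparsity and polylogarithmic ratio.

### 1.2 Technical Contribution and the Derandomization Framework

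We arrange the routing so that each packet makes only a constant number of decisions, all of one kind: it belongs to an unknown set of about $M$ packets and must pick one of $M$ slots without overloading it.

> **Step 1.** Give each pair a short sequence of groups of ports. Every routable demand sends to a group a number of packets proportional to its size.
>
> **Step 2.** Construct a constant number of maps $[N]\to[M]$ that, on average, spread almost all of any $M$-element set.
>
> **Step 3.** Use these maps to choose the ports and the routes between them. Each sequence of choices of maps gives one path.

The number of decisions matters. A constant-size family of maps can fail on a constant fraction of the packets at each decision, so hierarchies and switching networks of logarithmic depth are too deep for this argument.

### 1.3 Related Work

Step 1 follows the hierarchical routing of Räcke [Räc02] and the hop-constrained expander decompositions of Haeupler, Räcke and Ghaffari [HRG22]; see also [HHT24]. Fractional cuts and potentials that decay exponentially with distance come from that line of work.

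The maps in Step 2 are *condensers*. Condensers with constant seed length originate in [BKSSW05, Raz05], and Zuckerman [Zuc07] derived them from point-line incidences. We also use the ideas of repeated extraction and condensing [WZ99, RSW06], and of applying an expander to a source of high entropy [GW97]. We include a full proof for the parameters that we need. The condensers of [GUV09] have a number of seeds that grows with $N$.

Step 3 combines Clos's three-stage recursion [Clo53] with intermediate destinations [VB81]. As in [ZHR23], it suffices to route a constant fraction of the packets and repeat.

Deterministic routing has also been studied in other senses. The local routing rules of [HPRSZ24] build on the path systems of [ZHR23]. Deterministic expander routing [CHS24] determines the routes after seeing the demand.

### 1.4 Outline

Section 2 contains notation and the results that we cite. Section 3 states the lemmas for Steps 1 and 2, carries out Step 3, and proves both theorems. Sections 4 and 5 prove the two lemmas. Section 6 lists open questions.

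## 2 Preliminaries

Edges of $G=(V,E)$ have unit capacity, and $n=|V|$. A *demand* assigns a nonnegative number to each ordered pair of distinct vertices. A *routing* sends that much flow between each pair, and its *congestion* is the largest total flow on an edge. A *request* is a pair with one unit of demand, and several requests may have the same pair. A routing of requests is *integral* if each request uses a single path.

Logarithms are in base 2. Hidden constants may depend on $\varepsilon$ and on parameters chosen from it, except in bounds on the numbers of paths, seeds and elementary steps. The notation $\widetilde O$ also hides a power of $\log m$, which may depend on $\varepsilon$. We assume that $m$ exceeds a constant depending on $\varepsilon$, since otherwise shortest paths satisfy both theorems.

**Lemma 4** (rounding [Rag88]). *Suppose we are given explicit distributions on vectors in $[0,B]^m$ whose expectations sum to at most $A$ in every coordinate. In deterministic polynomial time, one can pick a vector from the support of each so that the sum is $O(A+B\log m)$ in every coordinate.*

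This follows by applying conditional expectations to $\sum_e\prod_j(1+x_{j,e}/B)$.

**Lemma 5** (sparse covers [AP90]). *Let $\kappa=4\lceil\log n\rceil$. Given an $n$-point metric and a radius $r$, a deterministic polynomial-time algorithm finds clusters of diameter at most $\kappa r$ such that every ball of radius $r$ lies in a cluster and every point lies in at most $\kappa$ clusters.*

**Lemma 6** (incidences [SdZ17, Theorem 3]). *There is an absolute constant $c_0$ such that, for every prime $p$ and every $T\le p^{15/11}/c_0$, at most $T$ points and at most $T$ lines in $\mathbb F_p^2$ have at most $c_0T^{22/15}$ incidences.*

**Lemma 7** (Weil [Wei48]). *If $f\in\mathbb F_p[z]$ is nonconstant of degree at most $r<p$, then $\left|\sum_z e^{2\pi i f(z)/p}\right|\le r\sqrt p$.*

## 3 Deterministic Semi-Oblivious Routing - an Overview

Let $h=2^J$ be the power of two with $4/\varepsilon\le h<8/\varepsilon$. Let $H$ be a positive integer, which will bound the dilation of the routings that we compete with.

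### 3.1 Step 1: the Method of Ports and Switches - Defining the Itineraries

A *port* is an object placed at a vertex. A vertex may hold many ports.

**Lemma 8.** *A deterministic polynomial-time algorithm computes $\widetilde O(m)$ ports, a partition of them into nonempty groups, and a family of sets of ports called switches. It assigns to each pair $s\ne t$ at distance at most $H$ a sequence of at most $2h$ groups, called its itinerary. The following hold.*

*(a) All ports of the first group are at $s$, and all ports of the last are at $t$. Any two consecutive groups are contained in a common switch.*

*(b) If a set $S$ of requests has a routing with dilation at most $H$ and congestion at most $\lambda$, then each group $C$ occurs in the itineraries of at most $2\lambda|C|$ requests of $S$.*

*(c) For each switch $W$ and port $p\in W$, the algorithm computes a unit flow $f_{W,p}$ from the location of $p$ to a distribution on $V$ that depends only on $W$. These flows have dilation $\widetilde O(H)$, and their sum has congestion $\widetilde O(m^{1/h})$.*

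The proof is in Section 4.

### 3.2 Step 2: the Method of Constant-Seed Condensing - Replacing the Random Choices

**Lemma 9.** *Fix $\delta=2^{-\Lambda}$, where $\Lambda\ge2$ is an integer. There are integers $D=2^{O(\Lambda^4)}$ and $L=O(N^{3\delta})$ such that, for all $1\le M\le N$, one can compute maps*
$$F^M_1,\dots,F^M_D:[N]\to[M]$$
*deterministically in time polynomial in $N$, with the following property. For every integer $\lambda\ge1$ and every $S\subseteq[N]$ with $|S|\le\lambda M$, there are subsets $S_y\subseteq S$ such that $F^M_y$ is at most $\lambda L$-to-one on $S_y$, and*
$$\mathbb E_{y\in[D]}|S\setminus S_y|\le\delta|S|.$$

We call $y$ the *seed* and say that the elements of $S\setminus S_y$ are *discarded*. The proof is in Section 5.

### 3.3 Step 3: Constructing the Paths

We use Lemma 9 with $N=m^4$ and $\delta=1/(16h^5)$.

**Lemma 10.** *Given a list of at most $N$ requests whose endpoints are at distance at most $H$, a deterministic polynomial-time algorithm computes at most $D^{J+1}$ paths for each request, each with $\widetilde O(H)$ edges. If a subset $S$ of the requests has a routing with dilation at most $H$ and congestion at most an integer $\lambda\ge1$, then $S$ has an integral routing on these paths with congestion $\widetilde O(\lambda m^{3/h})$.*

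**Proof.** Number the requests by elements of $[N]$, and apply Lemma 8.

**Addresses and links.** For a switch $W$, put $q=\lceil|W|^{1/h}\rceil=\widetilde O(m^{1/h})$. Give $W$ its own copy of $[q]^h$, whose elements we call *addresses*. Since $|W|\le q^h\le2^h|W|$, we can distribute the addresses so that each port of $W$ owns between 1 and $2^h$ of them. Designate one as the port's home address in $W$.

A *link* joins two addresses of $W$ that differ in exactly one coordinate. If their owners are $p$ and $p'$, route the link fractionally along $f_{W,p}$ and then backwards along $f_{W,p'}$. Each $f_{W,p}$ is used at most $2^hhq$ times. By Lemmas 8(c) and 4, we can fix one walk with $\widetilde O(H)$ edges for every link so that each edge of $G$ lies on $\widetilde O(m^{2/h})$ of these walks.

**The paths.** Fix a request $x$ and seeds $y_0,\dots,y_J\in[D]$.

At stage 0, in each group $C$ of its itinerary, $x$ selects port number $F^{|C|}_{y_0}(x)$. For each two consecutive selected ports, it takes a *step* between their home addresses in a common switch.

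At stage $\tau$, the coordinates are divided into $2^\tau$ consecutive blocks of length $h/2^\tau$. Each step has an associated block, outside of which its two addresses agree. At stage 0 this block consists of all the coordinates.

To pass to stage $\tau\ge1$, consider a step of the previous stage and split its block in half. Omitting the other coordinates, write the step as $(a_1,a_2)\to(b_1,b_2)$. Let $M=q^{h/2^\tau}$, and read $z=F^M_{y_\tau}(x)$ as an element of $[q]^{h/2^\tau}$. Replace the step by the three steps
$$(a_1,a_2)\to(z,a_2)\to(z,b_2)\to(b_1,b_2).$$

After stage $J$, every step is a link or is trivial. Concatenate the walks of these links and erase cycles. There are at most $2h\cdot3^J$ steps, so the resulting path has $\widetilde O(H)$ edges.

**Routing most of $S$.** We choose the seeds one at a time and discard requests as we go. The *load* of an address is the number of remaining requests that have a step starting or ending there. We show that after stage $\tau$ all loads are at most
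$$\lambda_\tau=\lambda(2hL)^{\tau+1}.$$

At stage 0, apply Lemma 9 in each group to the requests of $S$ that use it. By Lemma 8(b), each port is then selected by at most $2\lambda L\le\lambda_0$ remaining requests. A request takes part in at most $2h$ applications. Hence some $y_0$ discards at most $2h\delta|S|$ requests in total.

Now let $\tau\ge1$, with the earlier seeds fixed. A *box* is a set of addresses of one switch obtained by fixing all coordinates outside one block of stage $\tau$. For a box $X$, let $S_X$ be the set of remaining requests that have an address in $X$ after stage $\tau-1$. This set does not depend on $y_\tau$, and $|S_X|\le\lambda_{\tau-1}|X|$. Apply Lemma 9 to it with $M=|X|$.

A request has at most $2h(3^J+1)\le4h^3$ addresses, and an address lies in at most $h$ boxes. Hence some $y_\tau$ discards at most $4h^4\delta|S|$ requests over all boxes.

Every new address of a request $x$ is obtained from an old one by overwriting a block with $F^M_{y_\tau}(x)$. It is therefore the address with that block value in a box $X$ for which $x\in S_X$. Each box thus adds at most $\lambda_{\tau-1}L$ to the load of each of its addresses. The new load is at most $(1+hL)\lambda_{\tau-1}\le\lambda_\tau$.

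Since $J+1\le h$, we discard at most $4h^5\delta|S|=|S|/4$ requests altogether. The final loads are
$$O(\lambda m^{12\delta h})=O(\lambda m^{1/h}).$$
This also bounds the number of remaining requests that use any link. Their paths therefore have congestion $\widetilde O(\lambda m^{3/h})$.

Finally, repeat the argument on the discarded requests. After $O(\log m)$ repetitions, all of $S$ is routed. ∎

Set $\alpha=(h+1)D^{J+1}$. As $\Lambda=5J+4$, we have $\log\alpha=O(\log^5(1/\varepsilon))$.

**Proof of Theorem 2.** Let $b=\lceil n^{1/h}\rceil$. For each $H\in\{1,b,\dots,b^h\}$, apply Lemma 10 with one request for every pair at distance at most $H$. The union of these path systems is $\alpha$-sparse.

We may assume that $\Delta<n$. Choose $H$ from this set with $\Delta\le H\le b\Delta$, and put $\lambda=\lceil c\rceil$. Lemma 10 gives congestion $\widetilde O(m^{3/h})\lceil c\rceil$ and dilation $\widetilde O(m^{1/h})\Delta$. Both are as claimed, since $4/h\le\varepsilon$. ∎

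**Proof of Theorem 3.** Make $\lceil\mathrm{cut}(s,t)/\alpha\rceil$ requests for each pair $(s,t)$. There are at most $n^2m\le N$ requests. Apply Lemma 10 with $H=n$. The pair $(s,t)$ receives at most $\alpha+\mathrm{cut}(s,t)$ paths.

Scale a given demand so that its optimal congestion is $1/\alpha$. The demand of $(s,t)$ is then at most $\mathrm{cut}(s,t)/\alpha$. Dividing it equally among the requests of the pair gives each request $x$ a weight $\omega_x\le1$.

For $0<\theta\le1$, the set $\{x:\omega_x\ge\theta\}$ can be routed in $G$ with congestion at most $\min(1/\theta,N)$. Route it by Lemma 10, and average these routings over $\theta$. The average routes the given demand with congestion
$$\widetilde O(m^{3/h})\int_0^1\lceil\min(1/\theta,N)\rceil\,d\theta=\widetilde O(m^{3/h}).$$
This is $O(m^\varepsilon)$ times the constant $1/\alpha$. ∎

Once the demand is known, routings with these bounds can be found by linear programming over the relevant paths, followed by Lemma 4 in the integral case.

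## 4 Deterministic Construction of the Itineraries

In this section we prove Lemma 8. Let $\kappa$ be as in Lemma 5, and put
$$r_i=(3\kappa)^i,\qquad r=\kappa r_h,\qquad \sigma=\lceil4r\log(20m^3)\rceil,$$
$$R=\lceil(4m)^{1/h}\rceil,\qquad P=8\kappa m,\qquad \beta=\lceil400R\sigma\kappa\ln P\ln m\rceil.$$
Thus $R\ge2$, $\sigma=\widetilde O(1)$ and $\beta=\widetilde O(m^{1/h})$.

### 4.1 Computing a Hierarchy of Edge Weights

We maintain edge weights $w_0\ge w_1\ge\dots\ge w_h\ge0$, all multiples of $1/m$. Initially $w_0\equiv2$ and the others are zero. Write
$$|w_i|=\sum_ew_i(e),\qquad \mu_i(v)=\sum_{e\ni v}w_i(e).$$
Let $d_i$ be the shortest-path metric for the edge lengths $1/H+w_i(e)$, and let $B_i(v,\cdot)$ denote its closed balls.

The clusters of level 0 are the singletons. For $1\le i\le h$, the clusters of level $i$ come from Lemma 5, applied to $d_i$ and the radius $r_i$. Clusters of different levels are regarded as distinct.

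For $0\le i<h$, define the test demand
$$\Pi_i(u,v)=\sum_U\frac{\mu_i(u)\mu_i(v)}{\mu_i(U)},$$
where $U$ ranges over the clusters of level $i+1$ that contain $u$ and $v$ and have $\mu_i(U)>0$. Its pairs satisfy $d_{i+1}(u,v)\le r$, and the total demand incident with $v$ is at most $2\kappa\mu_i(v)$. As long as $|w_0|\le4m$, its total value is at most $P$.

Each round recomputes the clusters. It then tests whether every $\Pi_i$ can be routed with dilation at most $\sigma H$ and congestion at most $\beta$. This is a polynomial-size linear program on a layered copy of $G$. If all tests succeed, we stop.

Otherwise take a level $i$ whose test fails. Linear programming duality gives lengths $\ell(e)\ge0$ with $\sum_e\ell(e)=1$ and
$$\sum_{u,v}\Pi_i(u,v)\,\ell(u,v)>\beta.$$
Here $\ell(u,v)\le1$ is the least $\ell$-length of a $u$-$v$ path with at most $\sigma H$ edges.

Let $X(\theta)$ be the total demand of the pairs with $\ell(u,v)\ge\theta$. Then $\int_{1/P}^1X(\theta)\,d\theta>\beta-1$. Hence, by trying the values $\ell(u,v)$, we find $\theta\in[1/P,1]$ with
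$$\theta X(\theta)\ge\frac{\beta}{2\ln P}.$$
Call the pairs counted by $X=X(\theta)$ *separated*. The round ends by adding
$$g(e)=\frac1m\left\lceil\frac{m\sigma\ell(e)}{\theta}\right\rceil$$
to each of $w_0(e),\dots,w_{i+1}(e)$. The total increment satisfies
$$1\le|g|\le\frac{2\sigma}{\theta}\le\min\left(2\sigma P,\ \frac{4\sigma X\ln P}{\beta}\right).\tag{1}$$
Every separated pair now has $d_{i+1}$-distance at least $\sigma$. Indeed, a path joining it either has more than $\sigma H$ edges or has $g$-length at least $\sigma$.

**Lemma 11.** *After every round, $|w_{i+1}|\le|w_i|/R$ for all $0\le i<h$. Consequently $|w_0|\le4m$ and $|w_h|\le1$, and there are at most $2m$ failing rounds.*

**Proof.** The consequences follow from $|w_0|=2m+|w_1|$, the choice of $R$, and (1).

We prove the inequality by induction on the rounds. Consider the moment after a round. All rounds so far began with $|w_0|\le4m$, so now $|w_0|\le4m+2\sigma P\le m^2/2$.

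Fix $i$, and let $\mu$ be the present value of $\mu_i$. It dominates all earlier values, and $\mu(V)=2|w_i|\le m^2$. Keeping $\mu$ fixed, follow the quantities
$$Z_v=\sum_x\mu(x)\,2^{-d_{i+1}(x,v)/(2r)},\qquad \Psi=\sum_{v:\mu(v)>0}\mu(v)\ln Z_v$$
from the start of the algorithm. Distances only increase, so no $Z_v$ increases. For $\mu(v)>0$ we have $1/m\le Z_v\le m^2$. The total decrease of $\Psi$ is therefore at most $6|w_i|\ln m$.

Consider a round in which level $i$ fails, and a pair $u,v$ separated in it. Primes denote values after the round. Before the round, $d_{i+1}(u,v)\le r$, so corresponding terms of $Z_u$ and $Z_v$ differ by a factor of at most $\sqrt2$. After the round, every $x$ is at distance at least $\sigma/2$ from one of $u,v$. Thus
$$Z'_u+Z'_v\le\sqrt2\min(Z_u,Z_v)+m^22^{-\sigma/(4r)}\le\tfrac32\min(Z_u,Z_v).$$
It follows that one of $\ln Z_u$ and $\ln Z_v$ decreases by at least $\ln(4/3)>1/4$.

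Sum this over the separated pairs, weighted by their demands. A vertex $v$ has incident demand at most $2\kappa\mu(v)$, so $\Psi$ decreases by at least $X/(8\kappa)$. Over all failures of level $i$, we obtain
$$\sum X\le48\kappa|w_i|\ln m.$$

The increments made in these rounds sum to $w_{i+1}-w_{i+2}$, where $w_{h+1}=0$. By (1) and the choice of $\beta$,
$$|w_{i+1}|-|w_{i+2}|\le\frac{|w_i|}{2R}.$$
Now use downward induction on $i$. It gives $|w_{i+2}|\le|w_{i+1}|/2$, and hence $|w_{i+1}|\le|w_i|/R$. ∎

### 4.2 Proof of Lemma 8

We use the final weights and clusters.

**Groups and switches.** A cluster $C$ of level $i<h$ receives $\lfloor\mu_i(C)\rfloor$ ports. If there are any, they form its group. The switch $W_U$ of a cluster $U$ of level $i+1$ consists of the ports of $U$ and the ports of all level-$i$ clusters contained in $U$. Empty switches are omitted. There are at most $8h\kappa m$ ports, and each lies in at most $\kappa+1$ switches.

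**Itineraries.** Put $C_0(v)=\{v\}$. For $i\ge1$, let $C_i(v)$ be a level-$i$ cluster containing $B_i(v,r_i)$. Every edge has length more than 2 at level 0, and $d_{i+1}\le d_i$. Hence, for $0\le i<h$,
$$B_i(v,2)\subseteq C_i(v)\subseteq B_{i+1}(v,r_{i+1}/3)\subseteq C_{i+1}(v).\tag{2}$$

Let $s\ne t$ be joined by a path with at most $H$ edges. Then $d_0(s,t)>2$, while $d_h(s,t)\le1+|w_h|\le2$. Let $j$ be the first level with $d_j(s,t)\le2$. The itinerary consists of the groups of
$$C_0(s),\dots,C_{j-1}(s),\ C_{j-1}(t),\dots,C_0(t).$$
By (2), both middle clusters lie in $B_j(s,2+r_j/3)\subseteq C_j(s)$, so their groups lie in the switch of $C_j(s)$. Any other two consecutive groups lie in the switch of the cluster of higher level. We will place every port inside its own cluster, which gives (a).

**Loads on groups.** Let $C=C_i(s)$ with $i<j$; the case of $C_i(t)$ is symmetric. Take any $s$-$t$ path with at most $H$ edges, and its shortest prefix of length more than 2 under $1/H+w_i$. This prefix has $w_i$-weight more than 1. By (2), each of its edges has an endpoint in $C$.

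In particular $\mu_i(C)>1$, so the group of $C$ is nonempty. In a routing as in (b), each request using this group pays more than 1 in $w_i$-weight on edges touching $C$. The total paid on these edges is at most
$$\lambda\mu_i(C)\le2\lambda\lfloor\mu_i(C)\rfloor.$$
This proves (b).

**Placing the ports.** Let $U$ have level $i+1$, and let $v\in U$ satisfy $\mu_i(v)>0$. Define $\phi_{U,v}$ to be the unit flow that sends $\mu_i(u)/\mu_i(U)$ from $v$ to each $u\in U$, splitting it over paths as the routing of $\Pi_i$ does. These flows have dilation at most $\sigma H$. At each level, $\sum_{U,v}\mu_i(v)\phi_{U,v}$ has congestion at most $\beta$.

Suppose that each port $p$ of a level-$i$ cluster $C$ is placed at $v\in C$ with probability $\mu_i(v)/\mu_i(C)$. For each switch $W_U$ containing $p$, set $f_{W_U,p}=\phi_{U,v}$.

For $U$ of level $i+1$, the expected number of ports of $W_U$ at $v$ is at most
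$$\kappa\mu_i(v)+\mu_{i+1}(v)\le(\kappa+1)\mu_i(v).$$
The expected total flow on an edge is therefore at most $h(\kappa+1)\beta$. A single port contributes at most $\kappa+1$ to it. Lemma 4 finds a placement with congestion $\widetilde O(\beta)=\widetilde O(m^{1/h})$, which proves (c). ∎

## 5 Deterministic Condensers with a Constant Number of Seeds

In this section we prove Lemma 9. We fix an integer $Q\ge2$, whose value is chosen at the end.

**Definition 12.** For rational $u,v\ge0$ and $k\ge g\ge0$, we write
$$(u,k)\to(v,g)\quad\text{at cost }c$$
if, for every $N$, one can compute in polynomial time $Q^c$ maps $F_y:[\lceil N^u\rceil]\to[\lceil N^v\rceil]$ with the following property. Every set $S$ with $|S|\le N^k$ has subsets $S_y$ such that $F_y$ is $O(N^{k-g})$-to-one on $S_y$, and
$$\mathbb E_y|S\setminus S_y|\le\frac{2c}{Q}|S|.$$
The hidden constant may depend on everything except $N$ and $S$.

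A range of size $O(N^v)$ is just as good, since we can merge constantly many values. We may always increase $v$ or $c$, or decrease $g$.

**Lemma 13.** *The following rules hold, and in each of them the costs add.*

*(Composition) If $(u,k)\to(v,g)$ and $(v,g)\to(v',g')$, then $(u,k)\to(v',g')$.*

*(Concatenation) If $(u,k)\to(v,g)$ and $(u,k-g)\to(v',g')$, then $(u,k)\to(v+v',g+g')$.*

**Proof.** Use independent seeds, and fix the first seed $y$.

For composition, partition $S_y$ into $O(N^{k-g})$ sets on which $F_y$ is injective. Cut these into pieces of size at most $N^g$, keeping the number of pieces $O(N^{k-g})$. Apply the second family to the image of each piece. After discarding, each piece contributes $O(N^{g-g'})$ elements to any fiber of the composition.

For concatenation, output both values. Each fiber of $F_y$ in $S_y$ splits into $O(1)$ pieces of size at most $N^{k-g}$. Apply the second family to each piece.

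In both cases the pieces are disjoint, so the discarded fractions add. ∎

### 5.1 Two Elementary Steps

**Lemma 14.** *Each of the following holds at cost 1.*

*(I) $(u,k)\to\left(\tfrac23u,\tfrac{15}{22}k\right)$, whenever $0<k\le\tfrac23u$.*

*(II) $((r+1)w,\ rw)\to\left(rw,\ (r-\tfrac12)w\right)$, for every integer $r\ge2$ and every $w>0$.*

**Proof.** In case (I), put $r=2$ and $w=u/3$. In both cases, find by exhaustive search a prime $p=O(N^w)$ larger than $\max(N^w,Q,r)$. Embed the domain in $\mathbb F_p^r\times\mathbb F_p$. For $y\in\{1,\dots,Q\}$, define
$$F_y(a,z)=a+y\gamma(z),\qquad \gamma(z)=(z,z^2,\dots,z^r).$$
The set $S$ has at most $p^r$ elements.

Given a threshold $K$, let $B_y$ be the set of values with more than $K$ preimages in $S$ under $F_y$. Discard those preimages. Note that $|B_y|\le|S|/K$. For $y\ne y'$, let $I$ be the number of inputs $x$ with $F_y(x)\in B_y$ and $F_{y'}(x)\in B_{y'}$.

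It suffices to prove that $I\le|S|/Q^3$ for all $y\ne y'$. Then at most $|S|/Q$ elements are discarded for two or more seeds. Every other element is discarded with probability at most $1/Q$, so the expected discarded fraction is at most $2/Q$.

Put $\rho=y-y'\ne0$. Then $I$ counts the triples $(b,b',z)\in B_y\times B_{y'}\times\mathbb F_p$ with $b-b'=\rho\gamma(z)$.

*Case (I).* The pair $(b,b')$ determines $z$ and satisfies $\rho(b_2-b_2')=(b_1-b_1')^2$. Equivalently, the point $(b_1,\rho b_2-b_1^2)$ lies on the line with slope $-2b_1'$ and intercept $\rho b_2'+b_1'^2$. Distinct $b$ give distinct points, and distinct $b'$ give distinct lines.

Take $K=C|S|^{7/22}$ with $C\ge c_0$. Both sets have size at most $|S|^{15/22}/C\le p^{15/11}/C$. Lemma 6 gives
$$I\le c_0C^{-22/15}|S|.$$

*Case (II).* Expand the equation $b-b'=\rho\gamma(z)$ in the additive characters of $\mathbb F_p^r$. The trivial character contributes $|B_y||B_{y'}|p^{1-r}$. For every other character, the sum over $z$ has absolute value at most $r\sqrt p$ by Lemma 7. The Cauchy–Schwarz inequality and Parseval's identity give
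$$I\le|B_y||B_{y'}|p^{1-r}+r\sqrt{p\,|B_y||B_{y'}|}.$$
With $K=C\sqrt p$, this is at most $(C^{-2}+r/C)|S|$.

In both cases, a large enough constant $C$ gives $I\le|S|/Q^3$, and $K$ has the order required by Definition 12. ∎

### 5.2 Combining the Steps

Put $\theta=1/(4\Lambda)$ and $\nu=1+\ln(1/\theta)=O(\log\Lambda)$. Call $u/k$ the *ratio* of $(u,k)$. Step (I) applies whenever the ratio is at least $3/2$, and it multiplies the ratio by $44/45$.

**Lemma 15.** *If $u/k\ge3\nu$, then $(u,k)\to(u/2,(1-\theta)k)$ at cost $\nu^{O(1)}$.*

**Proof.** Let $j=\lceil\log_{45/44}(2\nu)\rceil$ and $\zeta=(15/22)^j=\nu^{-O(1)}$. For any $0<k'\le k$, we may apply (I) to $(u,k')$ a total of $j$ times, since the ratio before each application is at least $3\nu/(2\nu)$. As $(2/3)^j\le\zeta/(2\nu)$, composition gives
$$(u,k')\to\left(\frac{\zeta u}{2\nu},\ \zeta k'\right).$$

Concatenate $t=\lceil\ln(1/\theta)/\zeta\rceil\le\nu/\zeta$ of these families, taking $k'=(1-\zeta)^ik$ for $0\le i<t$. The first coordinates of the outputs sum to at most $u/2$. The second coordinates sum to $(1-(1-\zeta)^t)k\ge(1-\theta)k$. The cost is $jt=\nu^{O(1)}$. ∎

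**Lemma 16.** *For $\delta\le k\le1$, there is a $g$ with $k\nu^{-O(1)}\le g\le k$ such that $(1,k)\to((1+\delta)g,\ g)$ at cost $\Lambda\nu^{O(1)}$.*

**Proof.** We compose three phases.

First apply Lemma 15 while the ratio is at least $3\nu$. The ratio starts at no more than $2^\Lambda$, and each application multiplies it by at most $2/3$. There are thus at most $2\Lambda$ applications, and the second coordinate remains at least $(1-\theta)^{2\Lambda}k\ge k/2$.

Next apply (I) while the ratio exceeds $3/2$. This takes $O(\log\nu)$ applications. After increasing the first coordinate if necessary, we have reached $(3w,2w)$ with $k\nu^{-O(1)}\le w\le k/2$.

Finally, (II) with unit $2^{-i}w$ and $r=2^i+1$ reads
$$(w+2^{1-i}w,\ w+2^{-i}w)\to(w+2^{-i}w,\ w+2^{-i-1}w).$$
Applying it for $i=0,\dots,\Lambda-1$ leads to $((1+2\delta)w,(1+\delta)w)$. Take $g=(1+\delta)w$. ∎

### 5.3 Proof of Lemma 9

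Let $k$ be the least positive multiple of $\delta$ with $N^k\ge M$. Then $k\le1$ and $N^k\le MN^\delta$. There are only $1/\delta$ possible values of $k$, so all hidden constants below are uniform in $M$.

Start with $k'=k$. While $k'\ge\delta$, concatenate the family that Lemma 16 gives for $k'$, and replace $k'$ by $k'-g$. This stops after $\Lambda\nu^{O(1)}$ iterations. The values $g$ sum to a number between $k-\delta$ and $k$. Therefore
$$(1,k)\to(k+\delta,\ k-\delta)$$
at cost $T=\Lambda^2\nu^{O(1)}=O(\Lambda^3)$. We use the same upper bound $T$ for all $k$. It does not depend on $Q$.

Now choose $Q=2T/\delta$. The expected discarded fraction is at most $\delta$, and the number of seeds is $D=Q^T=2^{O(\Lambda^4)}$.

On a set of size at most $M$, each map is $O(N^\delta)$-to-one after discarding, and its range has size $O(MN^{2\delta})$. Reducing the output modulo $M$ gives a map to $[M]$ that is $O(N^{3\delta})$-to-one. For a set of size at most $\lambda M$, apply this separately to $\lambda$ pieces of size at most $M$. ∎

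## 6 Open Questions

- Can a deterministic polynomial-time construction achieve ratio $n^\varepsilon$ with $O(1/\varepsilon)$ paths per pair, or even with $\mathrm{poly}(1/\varepsilon)$ paths?
- Can it achieve a polylogarithmic ratio with polylogarithmically many paths?
- The sampling theorem of [ZHR23] applies to any given oblivious routing and uses only its paths. Does that statement have a deterministic version?

## References

[AP90] B. Awerbuch and D. Peleg. Sparse partitions. FOCS 1990.

[BKSSW05] B. Barak, G. Kindler, R. Shaltiel, B. Sudakov and A. Wigderson. Simulating independence: new constructions of condensers, Ramsey graphs, dispersers, and extractors. STOC 2005.

[CHS24] Y.-J. Chang, S.-E. Huang and H.-H. Su. Deterministic expander routing: faster and more versatile. arXiv:2405.03908.

[Clo53] C. Clos. A study of non-blocking switching networks. Bell System Technical Journal, 1953.

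[GUV09] V. Guruswami, C. Umans and S. Vadhan. Unbalanced expanders and randomness extractors from Parvaresh–Vardy codes. J. ACM, 2009.

[GW97] O. Goldreich and A. Wigderson. Tiny families of functions with random properties. Random Structures & Algorithms, 1997.

[HHT24] B. Haeupler, D. E. Hershkowitz and Z. Tan. New structures and algorithms for length-constrained expander decompositions. FOCS 2024.

[HKL07] M. Hajiaghayi, R. Kleinberg and T. Leighton. Semi-oblivious routing: lower bounds. SODA 2007.

[HPRSZ24] B. Haeupler, S. Patel, A. Roeyskoe, C. Stein and G. Zuzic. Polylog-competitive deterministic local routing and scheduling. arXiv:2403.07410.

[HRG22] B. Haeupler, H. Räcke and M. Ghaffari. Hop-constrained expander decompositions, oblivious routing, and distributed universal optimality. STOC 2022.

[K+18] P. Kumar et al. Semi-oblivious traffic engineering: the road not taken. NSDI 2018.

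[KKT91] C. Kaklamanis, D. Krizanc and T. Tsantilas. Tight bounds for oblivious routing in the hypercube. Mathematical Systems Theory, 1991.

[Räc02] H. Räcke. Minimizing congestion in general networks. FOCS 2002.

[Räc08] H. Räcke. Optimal hierarchical decompositions for congestion minimization in networks. STOC 2008.

[Rag88] P. Raghavan. Probabilistic construction of deterministic algorithms: approximating packing integer programs. JCSS, 1988.

[Raz05] R. Raz. Extractors with weak random seeds. STOC 2005.

[RSW06] O. Reingold, R. Shaltiel and A. Wigderson. Extracting randomness via repeated condensing. SIAM J. Computing, 2006.

[SdZ17] S. Stevens and F. de Zeeuw. An improved point-line incidence bound over arbitrary fields. Bull. London Math. Soc., 2017. arXiv:1609.06284.

[VB81] L. Valiant and G. Brebner. Universal schemes for parallel communication. STOC 1981.

[Wei48] A. Weil. On some exponential sums. PNAS, 1948.

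[WZ99] A. Wigderson and D. Zuckerman. Expanders that beat the eigenvalue bound: explicit construction and applications. Combinatorica, 1999.

[ZHR23] G. Zuzic ⓡ B. Haeupler ⓡ A. Roeyskoe. Sparse semi-oblivious routing: few random paths suffice. PODC 2023. arXiv:2301.06647.

[Zuc07] D. Zuckerman. Linear degree extractors and the inapproximability of Max Clique and Chromatic Number. Theory of Computing, 2007.
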